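\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\med}{\mathscr{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks

\title[Photoacoustic stability with unknown speed]{Lipschitz stability for photoacoustic tomography with unknown sound speed and unknown illuminations}
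\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sound speed and the optical absorption of a diffusive medium are determined, with Lipschitz stability, by the boundary pressures of finitely many photoacoustic experiments. The illuminations need not be known, and twelve generic smooth ones suffice in three dimensions. We assume a convexity condition on the speed, but no smallness and no relation between the unknowns. When the diffusion coefficient is constant, the absorption can be any smooth positive function. Analogous results hold for each of the other two optical coefficients. In contrast, if the speed and any two optical coefficients are unknown, every H\"older estimate fails in the same setting. The proof combines a one-sided hyperbolic Carleman estimate with Carleman estimates on the initial surface. The main new ingredient is an estimate for a first order system whose principal part is allowed to vanish on an arbitrary critical set.
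\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $n \geq 2$, let $U \Subset \Omega \subset \R^n$ be bounded domains with smooth boundaries, and let $K \subset U$ be compact. Write $Q_T := (0,T) \times \Omega$ and $\Sigma_T := (0,T) \times \partial\Omega$. In photoacoustic tomography the pressure solves
\begin{equation} \label{eq:wave}
\left\{\begin{aligned}
(\partial_t^2 - c(x)^2 \Delta) u & = 0 && \text{in } (0,T) \times \R^n, \\
u = f, \ \ \partial_t u & = 0 && \text{on } \{t = 0\} \times \R^n,
\end{aligned}\right.
\end{equation}
and the initial pressure is produced by the absorption of diffuse light,
\begin{equation} \label{eq:diff}
f = \Gamma \mu \varphi, \qquad -\divr(D \nabla \varphi) + \mu \varphi = 0 \qquad \text{in } U.
\end{equation}
Here $c$ is the sound speed, and $D$, $\mu$, $\Gamma$ are the diffusion, absorption and Gr\"uneisen coefficients, which we call the optical coefficients. A \emph{medium} is a quadruple $\med = (c, D, \mu, \Gamma)$ with
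\begin{equation} \label{eq:reg}
\med \in C^\infty(\R^n;\R^4), \qquad c, D, \mu, \Gamma \geq M^{-1}, \qquad \norm{\med}_{C^k(\R^n)} \leq M, \qquad k := n+7,
\end{equation}
where $M$ is fixed but arbitrary. An \emph{initial pressure} of $\med$ is any $f \in L^2(\R^n)$ that has compact support in $\Omega$ and satisfies \eqref{eq:diff}. No boundary value is prescribed for $\varphi$, so the illumination is not assumed to be known. The inverse problem is to find $\med$ in $K$ from the traces $u_i|_{\Sigma_T}$ generated by finitely many initial pressures $f_1, \dots, f_N$.

If $c$ is known, the problem splits into two steps. First, $f_i$ is recovered stably under a visibility condition \cite{SU09}. Second, the optical coefficients are recovered from the $f_i$. By the work of Bal and Uhlmann \cite{BU10} and Bal and Ren \cite{BR11}, any two of them can be found when the third is given, but not all three.

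If $c$ is unknown, the first step breaks down. For a known $f$ with $\Delta f \neq 0$, Stefanov and Uhlmann \cite{SU13a} recovered $c$ stably, building on the Carleman estimate method of Bukhgeim and Klibanov \cite{BK81}; see also \cite{IY01, BY17}. For an unknown $f$, they proved that the linearized problem is unstable in every pair of Sobolev spaces \cite{SU13b}. Uniqueness of $(c,f)$ is known for radial, ordered or otherwise structured unknowns \cite{FH13, LU15, KM20, KU23}. Stability is known for inclusion-type speeds \cite{KL25}, under an a priori inequality between the differences of the speeds and of the sources \cite{Ac19, MZ26}, and under a prescribed law $f = \mathcal F(x, c(x))$ \cite{Mo26}. None of these hypotheses follows from \eqref{eq:diff}.

A natural remedy is to illuminate several times. Kirsch and Scherzer \cite{KS12} did so with a continuum of illuminations focused on planes, which diffuse light cannot produce. For the model \eqref{eq:diff}, Ding, Ren and Vall\'elian \cite{DRV15} pointed out that every new illumination adds a new unknown $f_i$. They proposed to recover the pair $(c,\mu)$ directly, and did so numerically. Further numerical evidence in favor of several illuminations is given in \cite{SLP25}. We know of no published theorem showing that this removes the instability.

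We prove such a theorem, starting from an idea of Ma \cite{Ma25}. For the operator $\partial_t^2 - \Delta + q$, he combined a Carleman estimate on $t > 0$, with its boundary term at $t=0$ kept explicit, and a weighted energy estimate. This bounds unknown initial data by the lateral data and a small multiple of the unknown coefficient. He then closed the argument on $t = 0$, with the same weight, by using either an elliptic inequality for the initial data or the coupling $u(0,\cdot) = q$. In our problem the constraint \eqref{eq:diff} does not contain $c$ at all, and the main work is to show that it nevertheless closes the argument.

To state the results, we use the Liouville transform as in \cite{BU10}:
\begin{equation} \label{eq:liou}
\alpha := \frac{\Gamma \mu}{\sqrt D}, \quad V := \frac{\Delta \sqrt D}{\sqrt D} + \frac{\mu}{D}, \quad v := \sqrt D \varphi, \qquad \text{so that} \quad f = \alpha v, \ \ \Delta v = V v \ \text{ in } U.
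\end{equation}
For a matrix $A$, let $A^\circ$ be the trace-free part of its symmetrization, and set
\[
Jv := \big( v, \nabla v, (\nabla^2 v)^\circ \big) \in \R^d, \qquad d := n(n+3)/2.
\]
We compare $\med, f_i, u_i$ with a second configuration $\widetilde\med, \tilde f_i, \tilde u_i$. The inequalities in the following assumptions concern only the first one. Fix $\delta_0 > 0$.

\begin{asm} \label{asm:geo}
There is $\psi \in C^\infty(\overline\Omega)$ such that $d\psi \neq 0$ and $\nabla_\g^2 \psi \geq \g$ on $\overline\Omega$, where $\g := c^{-2} dx^2$. Moreover, $T^2 > 2(\max \psi - \min \psi)$.
\end{asm}

\begin{asm} \label{asm:span}
$\sum_{i=1}^N (e \cdot Jv_i(x))^2 \geq \delta_0 |e|^2$ for all $x \in K$ and $e \in \R^d$.
\end{asm}

\begin{asm} \label{asm:case}
We have $\med = \widetilde\med$ outside $K$, and one of the following holds.
\begin{enumerate}
\item[(a)] ($c$, $\mu$ unknown.) $D = \tilde D$, $\Gamma = \tilde\Gamma$, and $|V| + |\nabla\alpha| \geq \delta_0$ on $K$.
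\item[(b)] ($c$, $\Gamma$ unknown.) $D = \tilde D$, $\mu = \tilde\mu$, and $|V| + |\nabla\alpha| \geq \delta_0$ on $K$.
\item[(c)] ($c$, $D$ unknown.) $\mu = \tilde\mu$, $\Gamma = \tilde\Gamma$, and $|\Delta(\Gamma\mu) + \Gamma\mu^2/D| \geq \delta_0$ on $K$.
\end{enumerate}
\end{asm}

\begin{thm} \label{thm:1}
Let $f_i$ and $\tilde f_i$, $1 \leq i \leq N$, be smooth initial pressures of the media $\med$ and $\widetilde\med$, with $C^k(\R^n)$ norms at most $M$. Under Assumptions \ref{asm:geo}--\ref{asm:case},
\begin{align}
& \norm{c - \tilde c}_{L^2(\Omega)} + \norm{D - \tilde D}_{H^1(\Omega)} + \norm{\mu - \tilde\mu}_{H^2(\Omega)} + \norm{\Gamma - \tilde\Gamma}_{H^2(\Omega)} \nonumber \\
& \qquad + \sum_{i=1}^N \norm{f_i - \tilde f_i}_{H^1(\Omega)} \leq C \sum_{i=1}^N \norm{u_i - \tilde u_i}_{H^5(\Sigma_T)}, \label{eq:main}
\end{align}
where $C = C(\Omega, U, K, \psi, T, N, M, \delta_0)$.
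\end{thm}

\begin{rem}
Case (a) is the problem of \cite{DRV15}. If $D$ is constant, or more generally $\Delta\sqrt D \geq 0$, then $V \geq M^{-2}$, and the inequality in (a) and (b) holds automatically. The absorption may then have degenerate critical points or be constant on open sets.
\end{rem}

\begin{rem}
Assumption \ref{asm:geo} is the usual convexity condition for global Carleman estimates \cite{BY17}. A suitable $\psi$ exists if $(x - x_*) \cdot \nabla c < c$ on $\overline\Omega$ for some $x_* \notin \overline\Omega$. Indeed, the spheres about $x_*$ are then strictly convex for $\g$, and one can take $\psi = A e^{A|x - x_*|}$ with $A$ large. Assumption \ref{asm:span} is of the type used for internal data in \cite{BU13}. By Lemma \ref{lem:illum}, it holds in every medium, with some $\delta_0 > 0$, for $N = n(n+5)/2$ generic illuminations. These can be nonnegative and supported in any open part of the boundary. We do not claim that this $N$ is minimal.
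\end{rem}

Theorem \ref{thm:1} requires the initial pressures to be smooth across $\partial U$. For uniqueness this is unnecessary. In particular, the next result covers the common model in which $\Gamma\mu\varphi$ is extended by zero.

\begin{thm} \label{thm:2}
Let $f_i$ and $\tilde f_i$, $1 \leq i \leq N$, be arbitrary initial pressures of the media $\med$ and $\widetilde\med$, and let Assumptions \ref{asm:geo}--\ref{asm:case} hold. If $u_i = \tilde u_i$ on $\Sigma_T$ for every $i$, as distributions in $t$, then $\med = \widetilde\med$ and $f_i = \tilde f_i$ for every $i$.
\end{thm}

In view of \cite{BR11}, one may ask whether two optical coefficients can be included in Theorem \ref{thm:1}. They cannot, even with known illuminations and even near the homogeneous medium $(1,1,1,1)$, which satisfies the inequalities in all three cases of Assumption \ref{asm:case}.

\begin{thm} \label{thm:3}
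Suppose that $K$ has an interior point. Fix $T > 0$, an integer $k_0 \geq k$, functions $g_1, \dots, g_N \in C^\infty(\partial\Omega)$, and $\chi \in C_c^\infty(\Omega)$ with $\chi = 1$ on $U$. Assign to each medium the initial pressures $f_i = \chi\Gamma\mu\varphi_i$, where $\varphi_i$ solves the diffusion equation in $\Omega$ with boundary value $g_i$. Choose any one of $D$, $\mu$, $\Gamma$.

Then there are media $\med_\nu^\pm$, for large $\nu \in \mathbb N$, in which the chosen coefficient is identically $1$, such that $\med_\nu^\pm = (1,1,1,1)$ outside $K$, $\med_\nu^\pm \to (1,1,1,1)$ in $C^{k_0}$, and for all $l, j \geq 0$,
\[
\norm{c_\nu^+ - c_\nu^-}_{L^2(\Omega)} \geq C^{-1} \nu^{-k_0 - 3 - n/2}, \qquad
\sum_{i=1}^N \norm{u_{i,\nu}^+ - u_{i,\nu}^-}_{H^l(\Sigma_T)} \leq C_{l,j}\, \nu^{-j}.
\]
In particular, no H\"older estimate holds for the speed, whatever Sobolev norm is put on the data.
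\end{thm}

Thus, for smooth initial pressures, not knowing the speed costs exactly one optical coefficient in the stability theory. Theorem \ref{thm:3} makes no assertion about uniqueness.

Let us outline the proof of Theorem \ref{thm:1}. Put $\gamma = 1 - c^2/\tilde c^2$. We apply the one-sided estimate to $\partial_t^{2j}(u_i - \tilde u_i)$ for $j = 0,1,2$; higher time derivatives were used in a similar way in \cite{KY06, MZ26}. Up to the data, this bounds the differences of $(c^2\Delta)^j f_i$ in a weighted $H^1$ norm by a small multiple of the weighted $L^2$ norm of $\gamma$. In cases (a) and (b), eliminating the fluences leads to bounds for
\begin{equation} \label{eq:system}
\nabla\alpha \cdot \nabla\gamma - \alpha V \gamma, \qquad \nabla\alpha \wedge \nabla\gamma, \qquad (\nabla^2\alpha)^\circ \gamma, \qquad \gamma\nabla\alpha.
\end{equation}
The principal part of this system vanishes wherever $\nabla\alpha = 0$. Its first two components do not have the unique continuation property: for $\alpha = 1 + x_1^4/4$ and $\alpha V = 2$, they annihilate the function equal to $e^{-1/x_1^2}$ for $x_1 > 0$ and to $0$ otherwise. Proposition \ref{prop:deg} gives a Carleman estimate for the full system. The point is that, in a suitable sum of the commutators, the trace of $\nabla^2\alpha$ cancels, and the third component controls what is left.

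Section \ref{sec:prelim} constructs the illuminations and proves the weighted estimates. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:rec}, and Theorem \ref{thm:3} in Section \ref{sec:inst}.

\section{Preliminaries} \label{sec:prelim}

We first show that Assumption \ref{asm:span} can always be met. We then prove the hyperbolic estimate and the estimates needed at $t = 0$. All functions are real-valued.

\subsection{Generic illuminations}

The next lemma combines Runge approximation with Whitney's projection argument, following Alberti and Capdeboscq \cite{AC22}.

\begin{lem} \label{lem:illum}
Let $\med$ be a medium, let $O \supset U$ be a bounded smooth domain, and let $\mathcal S \subset \partial O$ be open and nonempty. Let $g_1, g_2, \ldots \in C_c^\infty(\mathcal S)$ have dense span in $L^2(\mathcal S)$, and put $N = d + n$. There is $L$ such that, for almost every $R \in \R^{N \times L}$, the solutions of the diffusion equation in $O$ with boundary values $\sum_{l \leq L} R_{il} g_l$, $1 \leq i \leq N$, satisfy Assumption \ref{asm:span} for some $\delta_0 > 0$.
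\end{lem}

\begin{proof}
Let $v^l$ solve $\Delta v^l = V v^l$ in $O$ with boundary value $\sqrt D g_l$. This Dirichlet problem is uniquely solvable, being equivalent to the one for the diffusion equation. Fix $x_0 \in K$ and a ball $B = B(x_0, r) \Subset O$. After rescaling $B$ to the unit ball, the potential is $O(r^2)$. Hence the rescaled solution whose boundary value is a given harmonic polynomial converges to that polynomial in $C^2$ as $r \to 0$. Using the harmonic polynomials of degree at most two, we see that for small $r$ the vectors $Jv(x_0)$ of the solutions $v$ in $B$ span $\R^d$.

Suppose that $h \in L^2(B)$ is orthogonal to every $v^l|_B$, and let $G \in H^2(O) \cap H_0^1(O)$ solve $(\Delta - V)G = 1_B h$. Green's formula gives $\partial_\nu G = 0$ on $\mathcal S$. By unique continuation, $G = 0$ in the connected set $O \setminus \overline B$. Thus $G \in H_0^2(B)$, and $h$ is orthogonal to every solution in $L^2(B)$. So the span of the $v^l|_B$ is dense among these solutions, and by interior estimates the vectors $Jv^l(x_0)$ span $\R^d$. By compactness, there is $L$ such that $Jv^1, \dots, Jv^L$ span $\R^d$ at every point of an open set $U' \supset K$.

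Consider the triples $(R, x, e) \in \R^{N \times L} \times U' \times \mathbb S^{d-1}$ with $\sum_l R_{il}\, e \cdot Jv^l(x) = 0$ for all $i$. These $N$ equations have independent differentials in $R$, so they define a manifold of dimension $NL + n + d - 1 - N = NL - 1$. Its projection to $\R^{N \times L}$ has measure zero. Every $R$ outside this projection has the required property, since $K \times \mathbb S^{d-1}$ is compact.
\end{proof}

\subsection{Carleman and energy estimates on \texorpdfstring{$t>0$}{t>0}}

Let $\psi \in C^\infty(\overline\Omega)$ have no critical point, let $\beta > 0$, and set
\begin{equation} \label{eq:weight}
\theta(t,x) := \psi(x) - \frac\beta2 t^2, \qquad \ell := \lambda e^{s\theta}, \qquad \tau := s\ell, \qquad \text{so that} \quad d\ell = \tau\, d\theta.
\end{equation}
All estimates below hold for $s \geq s_0$ and $\lambda \geq \lambda_0(s)$. We take $\lambda_0(s)$ so large that $\tau \geq s \geq 1$. The dependence on $s$ matters, and we use the following convention. The letter $C$ denotes constants independent of both $s$ and $\lambda$. Constants $C_s$ may depend on $s$ but not on $\lambda$, and $A \lesssim B$ means $A \leq C_s B$.

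We begin with a pointwise inequality of a classical type. It is an invariant counterpart of the pointwise estimate in \cite{Ma25}, and the auxiliary function $\tilde\ell$ plays the same role as there.

\begin{lem} \label{lem:point}
Let $\langle\cdot,\cdot\rangle$ be a Riemannian or Lorentzian metric, with gradient $\nabla$, Hessian $\nabla^2$ and $\square := \divr\nabla$. For smooth functions $w$, $\ell$, $\tilde\ell$, put $F = e^\ell w$ and $\varrho = \square\ell - \tilde\ell$. Then
\begin{align*}
e^{2\ell} |\square w|^2 + \tilde\ell^2 F^2 \geq {} & 2\nabla^2\ell(\nabla F, \nabla F) - \tilde\ell \langle \nabla F, \nabla F \rangle + F \langle \nabla\varrho, \nabla F \rangle \\
& + \big( 2\nabla^2\ell(\nabla\ell, \nabla\ell) + \tilde\ell \langle \nabla\ell, \nabla\ell \rangle \big) F^2 + \divr \mathcal B,
\end{align*}
where
\[
\mathcal B = \big( \langle \nabla F, \nabla F \rangle - \langle \nabla\ell, \nabla\ell \rangle F^2 \big) \nabla\ell - \big( 2\langle \nabla\ell, \nabla F \rangle + \varrho F \big) \nabla F.
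\]
\end{lem}

\begin{proof}
Let $I_1 = \square F + \langle \nabla\ell, \nabla\ell \rangle F$ and $I_2 = -2\langle \nabla\ell, \nabla F \rangle - \varrho F$. Since $I_1 + I_2 = e^\ell \square w + \tilde\ell F$, the left-hand side is at least $I_1 I_2$. This product is the sum of the three expressions
\begin{align*}
-2\langle \nabla\ell, \nabla F \rangle \square F & = \divr\big( \langle \nabla F, \nabla F \rangle \nabla\ell - 2\langle \nabla\ell, \nabla F \rangle \nabla F \big) \\
& \quad + 2\nabla^2\ell(\nabla F, \nabla F) - \square\ell\, \langle \nabla F, \nabla F \rangle, \\
-\varrho F \square F & = -\divr(\varrho F \nabla F) + \varrho \langle \nabla F, \nabla F \rangle + F \langle \nabla\varrho, \nabla F \rangle, \\
\langle \nabla\ell, \nabla\ell \rangle F I_2 & = -\divr\big( \langle \nabla\ell, \nabla\ell \rangle F^2 \nabla\ell \big) + \big( 2\nabla^2\ell(\nabla\ell, \nabla\ell) + \tilde\ell \langle \nabla\ell, \nabla\ell \rangle \big) F^2. \qedhere
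\end{align*}
\end{proof}

Write $P := \partial_t^2 - c^2\Delta$. The next estimate adapts the combined estimate of \cite[Section 2]{Ma25} to a variable speed and to the weight \eqref{eq:weight}.

\begin{prop} \label{prop:hyp}
Assume $\nabla_\g^2\psi \geq \beta_1 \g$ on $\overline\Omega$ for some $\beta_1 > \beta$. Let $w \in C^\infty(\overline{Q_T})$ vanish near $t = T$ and satisfy $\partial_t w(0,\cdot) = 0$. Then
\begin{align}
& \int_{\{0\} \times \Omega} e^{2\ell} (|\nabla w|^2 + \lambda^2 w^2) + \int_{Q_T} e^{2\ell} (\lambda |\nabla_{t,x} w|^2 + \lambda^3 w^2) \nonumber \\
& \qquad \lesssim \int_{Q_T} e^{2\ell} |Pw|^2 + \int_{\Sigma_T} e^{2\ell} (\lambda |\nabla_{t,x} w|^2 + \lambda^3 w^2). \label{eq:hyp}
\end{align}
\end{prop}

\begin{proof}
Use Lemma \ref{lem:point} with the metric $-dt^2 + \g$ and $\tilde\ell = (\beta + \beta_1)\tau$. We have $\nabla^2\ell = \tau(\nabla_\g^2\psi - \beta\, dt^2 + s\, d\theta \otimes d\theta)$, and therefore
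\[
2\nabla^2\ell(\nabla F, \nabla F) - \tilde\ell \langle \nabla F, \nabla F \rangle \geq (\beta_1 - \beta)\, \tau \big( |\nabla_\g F|_\g^2 + F_t^2 \big).
\]
With $q = \langle \nabla\theta, \nabla\theta \rangle = |d\psi|_\g^2 - \beta^2 t^2$, the coefficient of $F^2$ on the right in Lemma \ref{lem:point} is at least
\[
\tau^3 \big( 2s q^2 + (3\beta + \beta_1) q + 2(\beta_1 - \beta) |d\psi|_\g^2 \big) \geq \tau^3 \big( 2(\beta_1 - \beta) |d\psi|_\g^2 - C/s \big) \geq \tau^3 / C.
\]
The terms $\tilde\ell^2 F^2$ and $F\langle \nabla\varrho, \nabla F \rangle$ are bounded by $C_s(|\nabla_{t,x}F|^2 + \lambda^2 F^2)$ and are absorbed. The time component of $\mathcal B$ vanishes at $t = 0$, because $\ell_t = F_t = 0$ there. Integration gives
\begin{equation} \label{eq:bulk}
\int_{Q_T} (\lambda |\nabla_{t,x} F|^2 + \lambda^3 F^2) \lesssim \int_{Q_T} e^{2\ell} |\square w|^2 + \int_{\Sigma_T} (\lambda |\nabla_{t,x} F|^2 + \lambda^3 F^2).
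\end{equation}

Next, let $E(t) = \frac12 \int_\Omega (F_t^2 + |\nabla_\g F|_\g^2 + \lambda^2 F^2)\, dV_\g$. Then $E(T) = 0$ and, with the normal and the measures of $\g$,
\[
E'(t) = \int_\Omega (\lambda^2 F - \square F) F_t + \int_{\partial\Omega} F_t\, \partial_\nu F.
\]
Since $|\square F| \lesssim e^\ell |\square w| + \lambda |\nabla_{t,x} F| + \lambda^2 |F|$, estimate \eqref{eq:bulk} shows that $E(0)$ is also bounded by a multiple of its right-hand side. We return to $w = e^{-\ell} F$. The operator $\square + P$ has order one, so its contribution is absorbed, and \eqref{eq:hyp} follows.
\end{proof}

\subsection{Elliptic estimates at \texorpdfstring{$t=0$}{t=0}}

From now on, derivatives without a subscript are Euclidean. When a function of $x$ alone is estimated, $\ell$ and $\tau$ are evaluated at $t = 0$. We set
\[
\norm{h} := \norm{e^\ell h}_{L^2(\Omega)}, \qquad \norm{h}_j^2 := \sum_{l=0}^j \norm{\tau^{j-l} \nabla^l h}^2.
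\]
Multiplication by a $C^j$ function is bounded for $\norm{\cdot}_j$, uniformly in $s$ and $\lambda$. Moreover,
\begin{equation} \label{eq:gain}
\norm{h}_j \leq s^{-1} \norm{h}_{j+1}, \qquad \norm{h}_j \lesssim \lambda^{-1} \norm{h}_{j+1}.
\end{equation}
The following estimates are classical \cite[Chapter VIII]{Ho63}. We include the proof in order to keep track of $s$.

\begin{lem} \label{lem:ell}
Let $q$ lie in a bounded subset of $C^1(\overline\Omega)$. For $h \in C_c^\infty(\Omega)$ and $j = 0, 1$,
\begin{align}
\norm{h}_{j+1} & \leq C \norm{\nabla h}_j, \label{eq:poin} \\
\norm{h}_{j+2} & \lesssim \lambda^{1/2} \norm{(\Delta - q) h}_j. \label{eq:ell}
\end{align}
\end{lem}

\begin{proof}
We have $\divr(\tau^{2j+1} e^{2\ell} \nabla\psi) \geq C^{-1} \tau^{2j+2} e^{2\ell}$. Multiplying by $h^2$ and integrating by parts gives $\norm{\tau^{j+1} h} \leq C\norm{\tau^j \nabla h}$, and hence \eqref{eq:poin}.

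Now use Lemma \ref{lem:point} with the Euclidean metric, $F = e^\ell h$ and $\tilde\ell = -(1 + 2\sup|\nabla^2\psi|)\tau$. The quadratic form in $\nabla F$ is at least $\tau |\nabla F|^2$, and the coefficient of $F^2$ is at least $\tau^3 (2s|\nabla\psi|^4 - C)$. Thus $\lambda^{1/2} \norm{h}_1 \lesssim \norm{\Delta h}$. Since $\norm{\nabla^2 F}_{L^2} = \norm{\Delta F}_{L^2}$, we get
\[
\norm{h}_2 \lesssim \norm{\Delta h} + \lambda \norm{h}_1 \lesssim \lambda^{1/2} \norm{\Delta h}.
\]
Applying this to $\lambda h$ and $\nabla h$ gives the case $j = 1$. The term $qh$ is absorbed by \eqref{eq:gain}.
\end{proof}

\subsection{Carleman estimate for a degenerate system}

Let $a$ and $\alpha$ be smooth functions on $\overline\Omega$, and put
\[
p := \nabla\alpha, \qquad b := \Delta\alpha, \qquad S := (\nabla^2\alpha)^\circ, \qquad L_{jl} := p_j \partial_l - p_l \partial_j.
\]
We assume that, for some $\delta > 0$,
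\begin{equation} \label{eq:nondeg}
|a| + |p| \geq 6\delta \quad \text{on } K.
\end{equation}
The system \eqref{eq:system} corresponds to the operators
\[
\cP h := \big( p \cdot \nabla h - ah, \ (L_{jl} h)_{j<l} \big), \qquad \cG h := (\cP h, \ Sh, \ ph).
\]
For a smooth $\zeta$, the components of $\cP(\zeta h) - \zeta\cP h$ are combinations of the components of $ph$, with coefficients taken from $\nabla\zeta$. Hence
\begin{equation} \label{eq:loc}
\norm{\cG(\zeta h)}_j \leq C \norm{\zeta}_{C^2} \norm{\cG h}_j, \qquad j = 0, 1.
\end{equation}
We fix $\chi_0 \in C_c^\infty((-1,1); [0,1])$ with $\chi_0 = 1$ on $[0, 1/2]$.

\begin{prop} \label{prop:deg}
Let $h$ be smooth and supported in $K$. The following estimates hold, with constants that depend on $a$ and $\alpha$ only through $\delta$ and a bound for $\norm{a}_{C^2} + \norm{\alpha}_{C^4}$.
\begin{enumerate}
\item[(i)] $\norm{ph}_1 \leq C(\norm{h} + \norm{\cP h})$.
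\item[(ii)] If $|a+b| \leq \delta$ and $|p| \leq \delta$ on $\supp h$, then $\norm{h} \leq C\norm{\cG h}$.
\item[(iii)] $\norm{h} \leq C s^{-1/3} \norm{\cG h}_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $|p|^2 |\nabla h|^2 = (p \cdot \nabla h)^2 + \sum_{j<l} (L_{jl} h)^2$, we have $|\nabla(ph)| \leq C(|h| + |\cP h|)$. So (i) follows from \eqref{eq:poin}.

\smallskip
\emph{Step 1: two commutators.} Let $\Phi$ be a smooth weight, $F = e^\Phi h$, and $\omega = p \cdot \nabla\Phi + a + b/2$. Then
\[
e^\Phi (p \cdot \nabla h - ah) = (p \cdot \nabla + b/2) F - \omega F, \qquad e^\Phi L_{jl} h = L_{jl} F - (L_{jl}\Phi) F.
\]
The operator $p \cdot \nabla + b/2$ is skew-symmetric, and so is $L_{jl}$, because $p$ is a gradient. When we square and integrate, the cross terms are therefore $\int (p \cdot \nabla\omega) F^2$ and $\int (L_{jl}^2 \Phi) F^2$. Moreover,
\[
\sum_{j<l} L_{jl}^2 \Phi = \divr\big( |p|^2 \nabla\Phi - (p \cdot \nabla\Phi) p \big), \qquad \nabla^2\alpha = S + \frac bn I.
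\]
Dropping some of the squares, we obtain
\begin{align}
\int e^{2\Phi} (p \cdot \nabla h - ah)^2 & \geq \int \Big( \omega^2 + \frac bn\, p \cdot \nabla\Phi + \nabla^2\Phi(p,p) \nonumber \\
& \qquad\qquad + S(p, \nabla\Phi) + p \cdot \nabla \big( a + \tfrac b2 \big) \Big) F^2, \label{eq:I0} \\
\sum_{j<l} \int e^{2\Phi} (L_{jl} h)^2 & \geq \int \Big( {-}(n-1) \frac bn\, p \cdot \nabla\Phi + |p|^2 \Delta\Phi \nonumber \\
& \qquad\qquad - \nabla^2\Phi(p,p) + S(p, \nabla\Phi) \Big) F^2. \label{eq:I1}
\end{align}

\smallskip
\emph{Step 2: proof of (ii).} On $\supp h$, condition \eqref{eq:nondeg} gives $|a| \geq 5\delta$, and so $|b| \geq 4\delta \geq 4|a+b|$. Consequently,
\[
\omega^2 + \frac bn\, p \cdot \nabla\Phi = \omega^2 + \frac bn \omega + \frac{b^2}{2n} - \frac{b(a+b)}{n} \geq \frac{b^2}{4n} - \frac{b^2}{4n^2} \geq \frac{2\delta^2}{n}.
\]
Take $\Phi = \ell$ in \eqref{eq:I0}. We have $|\nabla\ell| \leq C\tau$ and $\nabla^2\ell(p,p) \geq -C\tau|p|^2$. Thus
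\[
\norm{h}^2 \leq C\norm{\cP h}^2 + C(\norm{\tau p h} + \norm{h})(\norm{ph} + \norm{Sh}).
\]
By (i), the right-hand side is at most $C(\norm{h} + \norm{\cG h})\norm{\cG h}$. This proves (ii).

\smallskip
\emph{Step 3: cancellation of the trace.} We now drop the extra support condition and put $\cN = \norm{h} + \norm{\cG h}_1$. Add $n-1$ times \eqref{eq:I0} to \eqref{eq:I1}. The terms containing $b\, p \cdot \nabla\Phi$ cancel, and we are left with
\[
(n-1) \int e^{2\Phi} |\cP h|^2 \geq \int \big( |p|^2 \Delta\Phi + (n-2) \nabla^2\Phi(p,p) + n S(p, \nabla\Phi) - C|p| \big) F^2.
\]
Choose $\Phi = \ell + \frac12 \log\tau$. Then $F^2 = \tau e^{2\ell} h^2$ and
\[
\nabla\Phi = (\tau + s/2) \nabla\psi, \qquad \nabla^2\Phi = s\tau\, \nabla\psi \otimes \nabla\psi + (\tau + s/2) \nabla^2\psi.
\]
For large $s$, the first two terms in the integrand add up to at least $C^{-1} s\tau |p|^2 F^2$. Since $\tau \geq s$,
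\[
s \norm{\tau p h}^2 \leq C \norm{\tau^{1/2} \cP h}^2 + C \norm{\tau p h} (\norm{\tau S h} + \norm{h}) \leq C s^{-1} \cN^2 + C \norm{\tau p h}\, \cN.
\]
It follows that
\begin{equation} \label{eq:small}
\norm{\tau p h} \leq C s^{-1} \cN.
\end{equation}

\smallskip
\emph{Step 4: a multiplier identity.} From here on, let $F = e^\ell h$ and
\[
G = e^\ell (p \cdot \nabla h - ah) = p \cdot \nabla F - (a + \tau\, p \cdot \nabla\psi) F.
\]
For a function $\sigma$, integration by parts gives
\begin{equation} \label{eq:mult}
-2 \int \sigma G F = \int \big( (2a+b)\sigma + p \cdot \nabla\sigma + 2\tau (p \cdot \nabla\psi) \sigma \big) F^2.
\end{equation}
With $\sigma = 2a + b$, estimates \eqref{eq:gain} and \eqref{eq:small} yield
\[
\norm{(2a+b) h}^2 \leq C \norm{h} (\norm{\cP h} + \norm{\tau p h}) \leq C s^{-1} \cN^2.
\]
Put $\Xi = (2a+b, p, S)$, $\delta_1 = \delta/n$ and $\zeta = \chi_0(|\Xi|^2/\delta_1^2)$, where $|\cdot|$ is the Euclidean norm. Then $|1 - \zeta| \leq C|\Xi|$, and so
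\begin{equation} \label{eq:outer}
\norm{(1 - \zeta) h} \leq C s^{-1/2} \cN.
\end{equation}

\smallskip
\emph{Step 5: the remaining critical points.} Let $h_1 = \zeta h$, and define $F_1$ and $G_1$ from $h_1$ as in Step 4. On $\supp h_1$ we have $|\Xi| \leq \delta_1$. Hence $|a| \geq 5\delta$ and $|b| \geq 9\delta = 9n\delta_1$ there, and $\nabla^2\alpha$ is definite. So $p$ has finitely many zeros on $\supp h_1$, all nondegenerate. As $n \geq 2$, the function $1/|p|$ is integrable near this support. Take
\[
\sigma = \frac{b}{\tau |p|}.
\]
The field $\sigma p$ is bounded and of class $W^{1,1}$ near $\supp h_1$, which justifies the integrations by parts below. Put $e = p/|p|$. Since $|\nabla\tau| \leq Cs\tau \leq C\tau^2$,
\[
\big| p \cdot \nabla\sigma + \sigma \big( b/n + S(e,e) \big) \big| \leq C, \qquad |\tau (p \cdot \nabla\psi) \sigma| \leq C.
\]
On $\supp h_1$ it follows that
\begin{align*}
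-(2a+b)\sigma - p \cdot \nabla\sigma & \geq \frac{|b|\, (|b|/n - 2\delta_1)}{\tau|p|} - C \geq \frac{1}{C\tau|p|} - C, \\
\divr(\sigma p) & \geq \frac{|b|\, (|b|/2 - \delta_1)}{\tau|p|} - C \geq \frac{1}{C\tau|p|} - C.
\end{align*}
Multiply the second inequality by $G_1^2$ and integrate by parts. Together with \eqref{eq:loc}, this gives the Hardy-type bound
\[
\int \frac{G_1^2}{\tau|p|} \leq C \int \big( G_1^2 + \tau^{-1} |G_1| |\nabla G_1| \big) \leq C \norm{\cP h_1}_1^2 \leq C \cN^2.
\]
The first inequality, identity \eqref{eq:mult} for $h_1$, and Young's inequality then give
\[
\int \frac{F_1^2}{\tau|p|} \leq C \int F_1^2 + C \int \frac{G_1^2}{\tau|p|} \leq C \cN^2.
\]
By H\"older's inequality and \eqref{eq:small},
\[
\norm{h_1}^2 \leq \Big( \int \frac{F_1^2}{\tau|p|} \Big)^{2/3} \Big( \int \tau^2 |p|^2 F_1^2 \Big)^{1/3} \leq C s^{-2/3} \cN^2.
\]
With \eqref{eq:outer}, we conclude that $\norm{h} \leq C s^{-1/3} (\norm{h} + \norm{\cG h}_1)$. For large $s$ this is (iii).
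\end{proof}

\section{Simultaneous recovery} \label{sec:rec}

For a quantity $h$ attached to the first configuration, we write $[h] := h - \tilde h$. Let
\[
\rho := c^{-2}, \qquad \gamma := [\rho]/\rho, \qquad W_{ij} := [(c^2\Delta)^j f_i], \quad j = 0, 1, 2.
\]
Then $|\gamma|$ is comparable to $|[c]|$, and
\begin{equation} \label{eq:prod}
[\rho h] = \gamma\, \rho h + \tilde\rho\, [h].
\end{equation}
The $W_{ij}$ are smooth in $U$, by elliptic regularity. Fix $\chi_1, \dots, \chi_5 \in C_c^\infty(U)$ such that $\chi_1 = 1$ near $K$ and $\chi_{l+1} = 1$ near $\supp\chi_l$.

\subsection{The estimate on the initial surface}

The next proposition takes the place of the coupling $u(0,\cdot) = q$ of \cite{Ma25}. Note that the obvious formula $c^2 = (c^2\Delta f)/\Delta f$ costs two derivatives of $f$, whereas Proposition \ref{prop:hyp} supplies only one.

\begin{prop} \label{prop:init}
Let Assumptions \ref{asm:span} and \ref{asm:case} hold, and let $\psi$ have no critical point. For $s \geq s_0$ and $\lambda \geq \lambda_0(s)$,
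\begin{equation} \label{eq:init}
\norm{\gamma} + \norm{[D]}_1 + \norm{[\mu]}_2 + \norm{[\Gamma]}_2 \lesssim \cE := \sum_{i=1}^N \sum_{j=0}^2 \norm{\chi_5 W_{ij}}_1.
\end{equation}
The constants depend on the initial pressures only through $N$, $\delta_0$ and a bound on $K$ for the derivatives of the $v_i$ of order at most three.
\end{prop}

\begin{proof}
We use Assumption \ref{asm:span} in the following form. If $e(x)$ is smooth, $\R^d$-valued and supported in $K$, then
\begin{equation} \label{eq:span}
\norm{e}_j \leq C \sum_i \norm{e \cdot Jv_i}_j, \qquad j = 0, 1.
\end{equation}
For $j = 1$ this follows from $\partial_l e \cdot Jv_i = \partial_l (e \cdot Jv_i) - e \cdot \partial_l Jv_i$.

In Steps 1--4 we treat cases (a) and (b). Put $m = [\alpha]$. Then $[V] = \kappa m$, where $\kappa = (\Gamma\sqrt D)^{-1}$ in case (a) and $\kappa = 0$ in case (b). It suffices to bound $\norm{\gamma} + \norm{m}_2$. We use the notation of Proposition \ref{prop:deg} with $a = \alpha V$. Condition \eqref{eq:nondeg} holds with $\delta = \delta(M, \delta_0)$.

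\smallskip
\emph{Step 1: the fluences.} The functions $z_i = [v_i]$ satisfy
\begin{equation} \label{eq:z}
(\Delta - \tilde V) z_i = \kappa m v_i, \qquad W_{i0} = m v_i + \tilde\alpha z_i \qquad \text{in } U.
\end{equation}
Write $z = (z_i)_i$. Near $\supp\nabla\chi_4$ we have $m = 0$, and hence $z_i = W_{i0}/\tilde\alpha$. Applying \eqref{eq:ell} to $\chi_4 z_i$ and using \eqref{eq:gain}, we get
\[
\norm{\chi_4 z}_1 \lesssim \lambda^{-1/2} (\norm{m} + \cE).
\]
By \eqref{eq:span} and the second identity in \eqref{eq:z}, $\norm{m}_1 \lesssim \cE + \norm{\chi_4 z}_1$. After absorption,
\begin{equation} \label{eq:m1}
\norm{m}_1 \lesssim \cE, \qquad \norm{m} \lesssim \lambda^{-1} \cE, \qquad \norm{\chi_4 z}_1 \lesssim \lambda^{-1/2} \cE.
\end{equation}
For $l \leq 3$ and $j = 0, 1$, estimate \eqref{eq:ell} also gives
\[
\norm{\chi_l z}_{j+2} \lesssim \lambda^{1/2} \big( \norm{m}_j + \norm{\chi_{l+1} z}_{j+1} \big).
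\]
Taking $(l,j) = (3,0)$, $(2,0)$ and $(1,1)$ in turn, we obtain
\begin{equation} \label{eq:z3}
\norm{\chi_3 z}_2 \lesssim \cE, \qquad \norm{\chi_2 z}_2 \lesssim \lambda^{-1/2} \cE, \qquad \norm{\chi_1 z}_3 \lesssim \cE + \lambda^{-1/2} \norm{m}_2.
\end{equation}

\smallskip
\emph{Step 2: elimination of the fluences.} From $f_i = \alpha v_i$ and $\Delta v_i = V v_i$, we compute
\[
c^2\Delta f_i = X \cdot \nabla v_i + Y v_i, \qquad (c^2\Delta)^2 f_i = \Theta \cdot Jv_i, \qquad \Theta = (\Theta_0, \Theta_1, \Theta_2),
\]
where
\begin{gather}
\rho X = 2p, \qquad \rho Y = a + b, \qquad \rho\Theta_2 = 2(\nabla X)^\circ, \label{eq:XY} \\
\rho\Theta_1 = \Delta X + 2\nabla Y + VX, \qquad \rho\Theta_0 = \Delta Y + \tfrac2n V \divr X + X \cdot \nabla V + VY. \label{eq:Th}
\end{gather}
These coefficients depend only on the medium. Therefore $Z := ([X], [Y])$ and $[\Theta]$ are supported in $K$. Near $K$ we have
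\[
[X] \cdot \nabla v_i + [Y] v_i = W_{i1} - \tilde X \cdot \nabla z_i - \tilde Y z_i, \qquad [\Theta] \cdot Jv_i = W_{i2} - \tilde\Theta \cdot Jz_i.
\]
So \eqref{eq:span} and \eqref{eq:z3} imply
\begin{equation} \label{eq:ZT}
\norm{Z}_1 \lesssim \cE, \qquad \norm{[\Theta]}_1 \lesssim \cE + \lambda^{-1/2} \norm{m}_2.
\end{equation}

\smallskip
\emph{Step 3: the system for $\gamma$.} Taking differences in \eqref{eq:XY} and using \eqref{eq:prod}, we find
\begin{align}
p\gamma & = \nabla m - \tfrac12 \tilde\rho\, [X], \label{eq:e1} \\
(a+b)\gamma & = \Delta m + (V + \kappa\tilde\alpha) m - \tilde\rho\, [Y], \label{eq:e2} \\
2c^2 S\gamma & = (\nabla[X])^\circ - \tfrac12 \tilde\rho\, [\Theta_2] - 2\big( \nabla(c^2) \otimes p\gamma \big)^\circ. \label{eq:e3}
\end{align}
Subtract \eqref{eq:e2} from the divergence of \eqref{eq:e1}, and also take the curl of \eqref{eq:e1}. The second derivatives of $m$ disappear:
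\begin{align*}
p \cdot \nabla\gamma - a\gamma & = -\tfrac12 \divr(\tilde\rho\, [X]) + \tilde\rho\, [Y] - (V + \kappa\tilde\alpha) m, \\
L_{jl}\gamma & = \tfrac12 \partial_j (\tilde\rho\, [X_l]) - \tfrac12 \partial_l (\tilde\rho\, [X_j]).
\end{align*}
Together with \eqref{eq:e1} and \eqref{eq:e3}, this shows that
\begin{equation} \label{eq:G}
\norm{\cG\gamma}_j \leq C \cR_j, \qquad \cR_j := \norm{m}_{j+1} + \norm{Z}_{j+1} + \norm{[\Theta]}_j, \qquad j = 0, 1.
\end{equation}
It also shows that $\norm{\cP\gamma} \leq C(\norm{Z}_1 + \norm{m}) \lesssim \cE$, by \eqref{eq:m1} and \eqref{eq:ZT}. Hence \eqref{eq:poin}, \eqref{eq:e1} and Proposition \ref{prop:deg}(i) give
\begin{equation} \label{eq:m2}
\norm{m}_2 \leq C \norm{\nabla m}_1 \leq C(\norm{p\gamma}_1 + \norm{Z}_1) \leq C \norm{\gamma} + C_s \cE.
\end{equation}

\smallskip
\emph{Step 4: second derivatives of $Z$.} Let $\Lambda = (\rho\Theta_1, \rho\Theta_0)$, which is bounded in $C^2$ by \eqref{eq:reg}. Taking differences in \eqref{eq:Th}, we get
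\begin{equation} \label{eq:DZ}
\norm{\Delta Z - \gamma\Lambda} \leq C \cR_0.
\end{equation}
A direct use of \eqref{eq:ell} would now produce $\lambda^{1/2}\norm{\gamma}$, which is too large. We avoid this loss by writing $\gamma$ in terms of $\Delta m$. Set
\[
\chi = \chi_0\big( ((a+b)^2 + |p|^2)/\delta^2 \big), \qquad \Pi = (a+b)^2 + |p|^2 + \chi, \qquad \vartheta = (a+b)/\Pi.
\]
Then $\Pi \geq \min\{1, \delta^2/2\}$ and
\[
\gamma = \vartheta\, (a+b)\gamma + \Pi^{-1} \big( p \cdot p\gamma + \chi\gamma \big).
\]
Proposition \ref{prop:deg}(ii), \eqref{eq:loc} and \eqref{eq:G} give $\norm{\chi\gamma} + \norm{p\gamma} \leq C\cR_0$. By \eqref{eq:e2}, it follows that $\norm{\gamma - \vartheta\Delta m} \leq C\cR_0$. With \eqref{eq:DZ} and \eqref{eq:gain}, we obtain
\[
\norm{\Delta(Z - \vartheta m\Lambda)} \leq C\cR_0 \lesssim \lambda^{-1} \cR_1.
\]
Now \eqref{eq:ell} yields $\norm{Z}_2 \leq C\norm{m}_2 + C_s \lambda^{-1/2} \cR_1$. Combining this with \eqref{eq:ZT} and \eqref{eq:m2},
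\[
\cR_1 \leq C\norm{\gamma} + C_s \cE + C_s \lambda^{-1/2} \cR_1.
\]
The last term is absorbed for $\lambda \geq \lambda_0(s)$. Proposition \ref{prop:deg}(iii) and \eqref{eq:G} then give
\[
\norm{\gamma} \leq C s^{-1/3} \cR_1 \leq C s^{-1/3} \norm{\gamma} + C_s \cE.
\]
Since $C$ is independent of $s$, we have $\norm{\gamma} \lesssim \cE$ for large $s$. By \eqref{eq:m2}, this proves \eqref{eq:init} in cases (a) and (b).

\smallskip
\emph{Step 5: case (c).} Here $A = \Gamma\mu$ is common to both media, so $[\varphi_i] = W_{i0}/A$. By \eqref{eq:diff},
\[
c^2\Delta f_i = X' \cdot \nabla\varphi_i + Y' \varphi_i, \qquad \rho X' = 2\nabla A - A\nabla\log D, \qquad \rho Y' = \Delta A + A\mu/D.
\]
The vectors $(\varphi_i, \nabla\varphi_i)$ and $(v_i, \nabla v_i)$ are related by a boundedly invertible matrix that does not depend on $i$. Thus \eqref{eq:span} with $j = 0$ gives $\norm{[X']} + \norm{[Y']} \lesssim \cE$, as in Step 2. By \eqref{eq:prod},
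\[
A\nabla[\log D] = -\gamma\rho X' - \tilde\rho\, [X'], \qquad (\Delta A + A\mu/D)\gamma = A\mu\, [1/D] - \tilde\rho\, [Y'].
\]
The first identity and \eqref{eq:poin} give $\norm{[D]}_1 \lesssim \norm{\gamma} + \cE$. The second gives $\norm{\gamma} \lesssim \lambda^{-1} \norm{[D]}_1 + \cE$. These two bounds imply \eqref{eq:init}.
\end{proof}

\subsection{Lipschitz stability}

For the rest of this section, we use Assumption \ref{asm:geo} to fix $\beta < 1$ and $T_1 < T$ with
\begin{equation} \label{eq:T1}
\max\psi - \tfrac12 \beta T_1^2 < \min\psi.
\end{equation}
Proposition \ref{prop:hyp} applies with $\beta_1 = 1$. The functions $w_{ij} := \partial_t^{2j}(u_i - \tilde u_i)$ satisfy
\begin{equation} \label{eq:w}
P w_{ij} = -\gamma\, \partial_t^{2j+2} \tilde u_i, \qquad w_{ij}(0,\cdot) = W_{ij}, \qquad \partial_t w_{ij}(0,\cdot) = 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
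Fix $s$ so large that Propositions \ref{prop:hyp} and \ref{prop:init} hold. Let $\eta(t)$ be a cutoff that equals $1$ on $[0,T_1]$ and vanishes near $T$. We apply \eqref{eq:hyp} to $\eta w_{ij}$ for $j \leq 2$. There are three terms to estimate.

We start with the source. The function $\partial_t^{2j+2}\tilde u_i$ solves the wave equation with speed $\tilde c$, with zero initial velocity and an initial value bounded in $H^{k-6} = H^{n+1}$. By the energy estimates and the Sobolev embedding, $|\partial_t^{2j+2}\tilde u_i| \leq C$ on $Q_T$. Also, $\ell(t,x) \leq \ell(0,x) - \varepsilon\lambda t^2$ on $Q_T$ for some $\varepsilon = \varepsilon(s) > 0$. Hence
\begin{equation} \label{eq:source}
\int_{Q_T} e^{2\ell} \gamma^2 \leq \norm{\gamma}^2 \int_0^\infty e^{-2\varepsilon\lambda t^2}\, dt \lesssim \lambda^{-1/2} \norm{\gamma}^2.
\end{equation}

Next we consider the derivatives of $\eta$. By \eqref{eq:T1}, after decreasing $\varepsilon$, we have $\ell \leq \min_{\overline\Omega} \ell(0,\cdot) - \varepsilon\lambda$ for $t \geq T_1$. Since $W_{ij}$ is supported in $\Omega$, the energy estimate for \eqref{eq:w} in $\R^n$ bounds $\norm{w_{ij}}_{H^1(Q_T)}$ by $C(\norm{W_{ij}}_{H^1(\Omega)} + \norm{\gamma}_{L^2(\Omega)})$. Therefore
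\[
\int_{Q_T} e^{2\ell} |2\eta' \partial_t w_{ij} + \eta'' w_{ij}|^2 \lesssim e^{-2\varepsilon\lambda} \big( \norm{W_{ij}}_1^2 + \norm{\gamma}^2 \big).
\]

Finally we consider the lateral boundary. Outside $\Omega$, the function $w = w_{ij}$ solves $Pw = 0$ with zero initial data. The energy identity bounds its exterior energy $E_{\mathrm{ext}}(t)$ by $C\norm{\partial_t w}_{L^2(\Sigma_T)} \norm{\partial_\nu w}_{L^2(\Sigma_T)}$. The Rellich identity, with a multiplier field extending the normal, gives $\norm{\partial_\nu w}_{L^2(\Sigma_T)}^2 \leq C(\norm{w}_{H^1(\Sigma_T)}^2 + \sup_t E_{\mathrm{ext}})$. This yields the well-known bound (see \cite{LLT86})
\[
\norm{\partial_\nu w_{ij}}_{L^2(\Sigma_T)} \leq C\norm{w_{ij}}_{H^1(\Sigma_T)} \leq C\norm{u_i - \tilde u_i}_{H^5(\Sigma_T)}.
\]

Inserting these estimates into \eqref{eq:hyp}, we obtain for large $\lambda$
\[
\sum_{i,j} \norm{W_{ij}}_1 \lesssim \lambda^{-1/4} \norm{\gamma} + e^{C_s\lambda} \sum_i \norm{u_i - \tilde u_i}_{H^5(\Sigma_T)}.
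\]
By Proposition \ref{prop:init}, $\norm{\gamma} \lesssim \sum_{i,j} \norm{W_{ij}}_1$. So the first term on the right is absorbed once $\lambda$ is fixed sufficiently large. The weights are then bounded above and below. Since $W_{i0} = f_i - \tilde f_i$, a second use of \eqref{eq:init} gives \eqref{eq:main}.
\end{proof}

\subsection{Uniqueness for rough initial pressures}

If $f_i$ is singular outside $U$, its singularities enter $K$ at a positive time, and the source in \eqref{eq:w} need not be bounded. We therefore localize near a point of $\{0\} \times K$. The use of convex level sets for this purpose is as in \cite{SU13a}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have $u_i(t) = \cos(t\sqrt{\mathcal A}) f_i$ for all $t \in \R$, where $\mathcal A = -c^2\Delta$ is self-adjoint in $L^2(\R^n, c^{-2}dx)$. An average of $u_i$ against a test function in $t$ lies in the domain of every power of $\mathcal A$, so it is smooth. This defines the traces on $\Sigma_T$. We first prove that, for $r > \max\theta(T_1,\cdot)$,
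\begin{equation} \label{eq:ucp}
\gamma = 0 \ \text{ in } \{\psi > r\} \quad \Longrightarrow \quad w_{i0} = 0 \ \text{ in } Q_T \cap \{\theta > r\}.
\end{equation}
Let $w^\varepsilon$ be the convolution of $w_{i0}$ with an even mollifier in $t$ of small width $\varepsilon$. It is smooth and even in $t$. By finite propagation speed, its initial data vanish outside $\Omega$. Its trace on $[0,T_1] \times \partial\Omega$ is zero, so by the energy identity $w^\varepsilon = 0$ outside $\Omega$ for $0 \leq t \leq T_1$. Given $r' > r$, let $\eta$ vanish on $(-\infty, r]$ and equal $1$ on $[r', \infty)$. Then $\eta(\theta) w^\varepsilon$ vanishes for $t \geq T_1$ and has zero Cauchy data on $\Sigma_T$. Since $\theta \leq \psi$, we have $\eta(\theta)\gamma = 0$, so $P(\eta(\theta) w^\varepsilon)$ is supported in $\{\theta \leq r'\}$. Letting $\lambda \to \infty$ in \eqref{eq:hyp} gives $w^\varepsilon = 0$ in $\{\theta > r'\}$. Letting $\varepsilon \to 0$ and $r' \to r$ proves \eqref{eq:ucp}.

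Suppose that $\med \neq \widetilde\med$. Let $x_0$ maximize $\psi$ on $\supp(\med - \widetilde\med) \subset K$, and put $r = \psi(x_0)$. By \eqref{eq:T1} and \eqref{eq:ucp}, each $w_{ij}$ vanishes in $\{\theta > r\}$. For a small fixed $\epsilon > 0$, consider
\[
\theta' = \theta - \epsilon(t^2 + |x - x_0|^2), \qquad \psi' = \theta'(0,\cdot).
\]
This phase has the form \eqref{eq:weight}, with $\beta + 2\epsilon$ in place of $\beta$. Moreover, $d\psi' \neq 0$ and $\nabla_\g^2\psi' \geq (1 - C\epsilon)\g$. So Propositions \ref{prop:hyp} and \ref{prop:init} hold for it. We use the corresponding norms, with $s$ fixed and large.

The initial pressures are smooth near $x_0$. Hence there is $R \in (0,T)$, with $\overline{B(x_0,R)} \subset U$, such that all $u_i$ and $\tilde u_i$ are smooth near the ball $\mathbb B = \{t^2 + |x - x_0|^2 \leq R^2\}$. On the part of $\supp w_{ij}$ in $Q_T$ that lies outside $\mathbb B$, we have $\theta' \leq r - \epsilon R^2$. Put $r' = r - \epsilon R^2/3$, and let $\eta$ vanish on $(-\infty, r - 2\epsilon R^2/3]$ and equal $1$ on $[r', \infty)$. Then $\eta(\theta') w_{ij}$ is smooth and supported in $\mathbb B$, and by \eqref{eq:w},
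\[
|P(\eta(\theta') w_{ij})| \leq C \big( |\gamma| + 1_{\{\theta' \leq r'\}} \big).
\]
Here and below the constants may depend on the two configurations. Estimates \eqref{eq:hyp} and \eqref{eq:source} give
\[
\norm{\chi_5\, \eta(\psi') W_{ij}}_1 \lesssim \lambda^{-1/4} \norm{\gamma} + \exp(\lambda e^{sr'}).
\]
The function $\chi_5 (1 - \eta(\psi')) W_{ij}$ is smooth and supported in $\{\psi' \leq r'\}$. Hence $\cE \lesssim \lambda^{-1/4} \norm{\gamma} + \lambda\exp(\lambda e^{sr'})$, and Proposition \ref{prop:init} yields
\[
\norm{\med - \widetilde\med} \lesssim \lambda \exp(\lambda e^{sr'}).
\]
Letting $\lambda \to \infty$, we see that $\med = \widetilde\med$ in $\{\psi' > r'\}$. This set is a neighborhood of $x_0$, which is a contradiction.

Thus $\med = \widetilde\med$. By \eqref{eq:T1}, we may now use \eqref{eq:ucp} with some $r < \min\psi$. It shows that $w_{i0}$ vanishes in $\Omega$ for small $t > 0$. Since $w_{i0}$ is continuous in $t$ with values in $L^2$, we conclude that $f_i = \tilde f_i$.
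\end{proof}

\section{Instability with two optical coefficients} \label{sec:inst}

When two optical coefficients are free, we can keep $\alpha = 1$ and vary $V$. If also $c^{-2} = V$, then $c^2\Delta f = f$ in $U$, and the oscillations of the medium produce no high frequencies in time. We turn this observation into Theorem \ref{thm:3} by a dimension count, in the spirit of \cite{Man01, KRS21}. The smoothing effect is of the same kind as in the linearized result \cite{SU13b}.

Let $h$ be smooth, supported in $K$ and small in $C^2$. According to which coefficient is prescribed, define the optical coefficients by the corresponding line of
\begin{equation} \label{eq:family}
\begin{aligned}
D & = 1, & \mu & = 1/\Gamma = 1 + h, & \quad V_h & = 1 + h, \\
\mu & = 1, & \sqrt D & = \Gamma = 1 + h, & V_h & = (1+h)^{-1} \Delta h + (1+h)^{-2}, \\
\Gamma & = 1, & \sqrt D & = \mu = 1 + h, & V_h & = (1+h)^{-1} \Delta h + (1+h)^{-1}.
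\end{aligned}
\end{equation}
In each line $\alpha = 1$, and $V_h$ is the potential in \eqref{eq:liou}. Set $c_h = V_h^{-1/2}$. Let $\med_h$ be the resulting medium, and let $u_{i,h}$ be the waves assigned to it in Theorem \ref{thm:3}, defined for all $t \in \R$.

\begin{lem} \label{lem:smooth}
There is $\varepsilon > 0$ such that, for every $l$ and every bounded interval $I$, the norms $\norm{u_{i,h}}_{H^l(I \times \partial\Omega)}$ are bounded uniformly for $\norm{h}_{C^2} \leq \varepsilon$.
\end{lem}

\begin{proof}
By the maximum principle, $v_i = \sqrt D\varphi_i$ is uniformly bounded. It solves $\Delta v_i = v_i$ in $\Omega \setminus K$. Hence $r_i = 2\nabla\chi \cdot \nabla v_i + (\Delta\chi) v_i$ is uniformly bounded in every $C^l$, and it is supported away from $K$. We have $f_i = \chi v_i$ and $c_h^2 V_h = 1$, and $c_h = 1$ outside $K$. So $c_h^2\Delta f_i = f_i + r_i$, and by induction
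\[
(c_h^2\Delta)^j f_i = f_i + r_i + \Delta r_i + \dots + \Delta^{j-1} r_i.
\]
This function is uniformly bounded in $L^2(\R^n)$ for each $j$. By the spectral theorem, the same is true of $\partial_t^{2j} u_{i,h}(t,\cdot)$, for all $t$. Outside $\R \times K$ we have $(\partial_t^2 + \Delta)^j u_{i,h} = 2^j \partial_t^{2j} u_{i,h}$. Interior elliptic estimates in $\R^{1+n}$ and the trace theorem finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix a nonzero $h_0 \in C_c^\infty(B(0,1))$. For large $\nu$, the set $K$ contains $L \geq \nu^n/C$ disjoint balls $B(x_q, 1/\nu)$. For $y \in \mathbb S^{L-1}$, let
\[
h_y(x) = \nu^{-k_0-3} \sum_{q=1}^L y_q\, h_0(\nu(x - x_q)).
\]
Then $\norm{h_y}_{C^{k_0+2}} \leq C/\nu$, so $\med_{h_y} \to (1,1,1,1)$ in $C^{k_0}$, uniformly in $y$. Also, $\norm{h_y}_{L^2}$ and $\nu^{-2}\norm{\Delta h_y}_{L^2}$ are fixed positive multiples of $\nu^{-k_0-3-n/2}$. In the first line of \eqref{eq:family}, $V_h - V_{-h} = 2h$. In the other two lines, $V_h - V_{-h} = 2(1 - h^2)^{-1}\Delta h + O(|h|)$. For large $\nu$ and every $y$, it follows that
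\begin{equation} \label{eq:lower}
\norm{c_{h_y} - c_{-h_y}}_{L^2(\Omega)} \geq C^{-1} \nu^{-k_0-3-n/2}.
\end{equation}

Take $\eta \in C_c^\infty((-1,T+1))$ with $\eta = 1$ on $[0,T]$. We regard $F_i(y) = \eta\, u_{i,h_y}|_{\R \times \partial\Omega}$ as a function on the closed $n$-dimensional manifold $(\R/(T+2)\mathbb Z) \times \partial\Omega$. Expand it in eigenfunctions of the Laplacian, and record the first $\lfloor (L-1)/N \rfloor$ coefficients for each $i$. This defines a continuous map from $\mathbb S^{L-1}$ into $\R^{L-1}$. By the Borsuk--Ulam theorem, it takes the same value at some pair $\pm y$.

By Weyl's law, $F_i(y) - F_i(-y)$ then involves only eigenvalues of size at least $\nu^2/C$. Lemma \ref{lem:smooth} gives
\[
\norm{F_i(y) - F_i(-y)}_{H^l} \leq C_{l,j}\, \nu^{-j} \norm{F_i(y) - F_i(-y)}_{H^{l+j}} \leq C_{l,j}\, \nu^{-j}
\]
for all $l$ and $j$. Together with \eqref{eq:lower}, this shows that $\med_\nu^\pm = \med_{\pm h_y}$ have the stated properties.
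\end{proof}

\end{document}
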